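\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Endomorphisms and rational curves on the $E_8$ del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbf{C}}
\def\P{\mathbf{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Which normal complex projective surfaces have an endomorphism
of degree greater than 1? Nakayama's work leaves open only the case
of klt del Pezzo surfaces with Picard number 1 (see \cite{Nakayama}
and the summary in \cite[section 1]{Joshi}). When the singularities
are canonical, Joshi answered the question for every surface but one
\cite{Joshi}. The exception is the sextic
$$X=\{w^2+z^3+x^5y+x^4z=0\}\subset \P(1,1,2,3),$$
the del Pezzo surface that has an $E_8$ singularity and no nonzero
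vector fields. The same surface was the one undecided case
in Gurjar--Pradeep--Zhang's study of the Gorenstein surfaces
dominated by $\P^2$ \cite{Gurjar}.

Totaro showed that $X$ has no endomorphism of degree greater than 1,
and that no proper toric variety maps onto $X$ \cite{Totaro}.
We give a short and elementary proof of both statements
(Theorem \ref{e8endo}). As in \cite{Totaro}, they supply the
missing case of the following two theorems.

\begin{theorem}
\label{canonical}
Let $Y$ be a canonical del Pezzo surface with Picard number 1.
If $Y$ has an endomorphism of degree greater than 1, then
$Y\cong T/G$, where $T$ is a projective toric surface and $G$ is a finite
group whose action is free in codimension 1 and preserves the open torus.
\end{theorem}

\begin{theorem}
\label{image}
Let $Y$ be a normal Gorenstein projective surface. If there is a surjective
morphism $\P^2\to Y$, then $Y\cong\P^2/G$ for a finite group $G$
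of automorphisms of $\P^2$.
\end{theorem}

Totaro's proof carries the Chern number inequalities of
Amerik--Rovinsky--Van de Ven \cite{ARV} over to Deligne-Mumford stacks,
and applies them to the smooth stack $M$ associated to $X$.
Its longest step is a cohomological proof that $\Omega^1_M(2)$ is globally
generated off a finite set. More recently, Liu has proved
by methods of commutative algebra that every normal positive-dimensional
image of $\P^n$ is the quotient of a weighted projective space by a finite
group acting freely in codimension 1 \cite[Theorem 1.7]{Liu}.
That also rules out a surjection $\P^2\to X$.

The proof here uses no stacks, Chern number inequalities, or cohomology
computations, and it never examines the $E_8$ singularity.
The smooth locus of $X$ contains two nodal anticanonical curves, $F_1$ and
$F_2$. Although these curves are ample, their normalizations have normal
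bundle $O(-1)$. This forces an endomorphism $f$ of large degree to ramify
along every curve lying over $F_1$ or $F_2$. Its ramification divisor $R$
then satisfies
$$R\geq \tfrac12 f^*(F_1+F_2)\equiv -f^*K_X,$$
which is absurd, because $f^*K_X+R\sim K_X$ has negative degree.

The strategy comes from Amerik's work on smooth Fano 3-folds \cite{Amerik}.
She bounds the degree of a morphism by comparing normal bundles along
a reduced component of the inverse image of a line, and she uses
the ramification formula to find such a component. Curves of negative
self-intersection play a similar role in the work of Beauville and Nakayama
on endomorphisms of smooth surfaces \cite{Beauville, Nakayamaruled}.
The curves $F_1$ and $F_2$ appear in both \cite{Gurjar} and
\cite{Totaro}. Our contribution is to observe that they can take the place
of Amerik's lines, even for morphisms with singular source,
and that two such curves are enough.

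\section{Notation}
\label{notation}

We work over $\C$. For a normal variety $S$, the tangent sheaf $TS$
is the dual of $\Omega^1_S$. Line bundles are also viewed as divisor classes,
and $\equiv$ denotes numerical equivalence.

Let $f\colon S\to X$ be a finite surjective morphism of normal projective
surfaces. For an irreducible curve $D\subset S$, let $e_D$ be the
ramification index of $f$ along $D$, that is, the coefficient of $D$ in the
pullback of the prime divisor $f(D)$. The ramification formula is the
linear equivalence of Weil divisors
$$K_S\sim f^*K_X+R,\qquad R=\sum_D (e_D-1)D.$$

Let $C$ be an irreducible projective rational curve contained in the smooth
locus of $X$, and let $\nu\colon\P^1\to X$ be its normalization. Write
$$\nu^*TX\cong O(a)\oplus O(b),\qquad a\geq b,\qquad a+b=-K_X\cdot C.$$
We call $C$ a {\it non-free curve} if $b<0$. Thus a non-free curve
avoids the singular points of $X$ by definition. If the derivative
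$d\nu\colon O(2)\to\nu^*TX$ vanishes at $k\geq 0$ points, then it gives a
nonzero map $O(2+k)\to\nu^*TX$, and so $a\geq 2+k$. Hence
\begin{equation}
\label{criterion}
C\text{ is non-free if }-K_X\cdot C\leq k+1.
\end{equation}

\section{Ramification inequalities}
\label{ramsect}

The first lemma bounds the degree of a morphism on an unramified curve
lying over a non-free curve.

\begin{lemma}
\label{unramified}
Let $f\colon S\to X$ be a finite surjective morphism of normal projective
surfaces, and let $A$ be a line bundle on $S$ such that $TS\otimes A$
is globally generated. Let $D\subset S$ be an irreducible curve whose image
$C$ is a non-free curve. If $e_D=1$, then
$$\deg(D\to C)\leq A\cdot D.$$
\end{lemma}

\begin{proof}
Let $\mu\colon \widetilde D\to S$ and $\nu\colon\P^1\to X$ be the
normalizations of $D$ and $C$. Then $f\mu=\nu g$ for a morphism
$g\colon\widetilde D\to\P^1$ of degree $\deg(D\to C)$.
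Choose a surjection $\nu^*TX\to O(b)$ with $b\leq -1$.

Let $U\supset D$ be the inverse image of the smooth locus of $X$. The sheaf
$f^*\Omega^1_X$ is locally free on $U$, with dual $f^*TX$. So dualizing
$f^*\Omega^1_X\to\Omega^1_S$ gives a map $df\colon TS\to f^*TX$
on all of $U$, including any singular points of $U$.
Since $e_D=1$, the morphism $f$ is \'etale at the generic point of $D$,
and $df$ is an isomorphism there. Therefore the composition
$$\mu^*(TS\otimes A)\xrightarrow{\;df\;} g^*\nu^*TX\otimes\mu^*A
\longrightarrow g^*O(b)\otimes\mu^*A$$
is nonzero. The sheaf on the left is globally generated, and so the line bundle
on the right has a nonzero section. Taking its degree, we find
$$0\leq b\deg(g)+A\cdot D\leq -\deg(g)+A\cdot D.$$
\end{proof}

For the rest of this section and in section \ref{morphsect}, we fix
a normal projective surface $X$, an ample line bundle $H$ on $X$,
and a sum $B=C_1+\cdots+C_r$ of distinct non-free curves on $X$.

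\begin{corollary}
\label{inequality}
Let $S$ be a normal projective surface with an ample line bundle $L$.
There is a number $m_0>0$ with the following property. If
$f\colon S\to X$ is a morphism with $f^*H\equiv mL$ and $m\geq m_0$, then
$$2K_S\cdot L\;\geq\; m\,\frac{L^2}{H^2}\;(2K_X+B)\cdot H.$$
\end{corollary}

\begin{proof}
Since $TS$ is coherent, there is a line bundle $A$ such that $TS\otimes A$
is globally generated. Choose $m_0>0$ so that $mL-(H\cdot C_i)A$ is ample
for all $i$ and all $m\geq m_0$.

Let $f$ be as in the statement. Then $f^*H$ is ample, so $f$ is finite and
surjective, of degree $m^2L^2/H^2$. For every irreducible curve $D$ lying over
$C_i$, the projection formula gives
$$\deg(D\to C_i)=\frac{mL\cdot D}{H\cdot C_i}>A\cdot D.$$
By Lemma \ref{unramified}, we have $e_D\geq 2$, and hence $2(e_D-1)\geq e_D$.
As the curves $C_i$ are distinct, this shows that $2R-f^*B$ is effective.
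By the ramification formula,
$$2K_S\cdot L=(2f^*K_X+2R)\cdot L\geq f^*(2K_X+B)\cdot L
=\frac{\deg(f)}{m}\,(2K_X+B)\cdot H.$$
Substituting the value of $\deg(f)$ gives the result.
\end{proof}

\begin{corollary}
\label{endo}
Suppose that $X$ has Picard number 1, that $K_X\cdot H<0$, and that
$(2K_X+B)\cdot H\geq 0$. Then every endomorphism of $X$ has degree at most 1.
\end{corollary}

\begin{proof}
An endomorphism $f$ of degree greater than 1 has $f^*H\equiv aH$ with
$a=\sqrt{\deg(f)}>1$. Apply Corollary \ref{inequality},
with $S=X$ and $L=H$, to an iterate $f^n$ such that $a^n\geq m_0$.
We obtain $K_X\cdot H\geq 0$, a contradiction.
\end{proof}

\section{Morphisms}
\label{morphsect}

The same inequality restricts the morphisms to $X$ from other varieties.

\begin{theorem}
\label{morphisms}
Suppose that $(2K_X+B)\cdot H>0$. For each normal projective surface $S$
with Picard number 1, the morphisms $S\to X$ have bounded degree.
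\end{theorem}

\begin{proof}
Fix an ample line bundle $L$ on $S$. Each morphism $f\colon S\to X$ has
$f^*H\equiv mL$ for some $m\geq 0$, and its degree is $m^2L^2/H^2$.
Corollary \ref{inequality} bounds $m$ from above.
\end{proof}

In the next proof, the use of the Stein factorization and of the
multiplication maps of a toric surface follows \cite[section 3]{Totaro}.

\begin{theorem}
\label{toric}
Suppose that $(2K_X+B)\cdot H\geq 0$. Then no proper toric variety
has a surjective morphism to $X$.
\end{theorem}

\begin{proof}
Suppose that $\pi\colon T\to X$ is such a morphism, and let
$T\to S\xrightarrow{g}X$ be its Stein factorization. The line bundle $L=g^*H$
is ample, and
$$S\cong\operatorname{Proj}\bigoplus_{n\geq 0}H^0(S,nL)
=\operatorname{Proj}\bigoplus_{n\geq 0}H^0(T,n\pi^*H).$$
Represent $\pi^*H$ by a torus-invariant divisor. The last ring is then
the semigroup algebra of the lattice points in the cone over the polytope
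of that divisor \cite[section 4.3]{CLS}. So $S$ is a projective toric surface.

For each positive integer $m$, the $m$th power map of the torus extends to an
endomorphism $[m]$ of $S$, with $[m]^*L\equiv mL$. Corollary \ref{inequality},
applied to $g\circ[m]$ with $m\geq m_0$, gives $K_S\cdot L\geq 0$.
This is impossible, because $-K_S$ is linearly equivalent to the sum
of the torus-invariant curves in $S$.
\end{proof}

\section{Rational curves on the $E_8$ del Pezzo surface}
\label{curvesect}

Up to isomorphism, the canonical del Pezzo surfaces with an $E_8$ singularity
are the two sextics $\{w^2+z^3+x^5y+\epsilon x^4z=0\}$ with
$\epsilon\in\{0,1\}$, where $x,y,z,w$ have weights $1,1,2,3$
(\cite[Theorem 2]{Gurjar}, \cite[Theorem 1.2]{Ye}). The one with $\epsilon=0$
has the $\C^*$-action $(x,y)\mapsto(\lambda x,\lambda^{-5}y)$. So the surface
without vector fields, which we call $X$ from now on, is
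$$X=\{w^2+z^3+x^5y+x^4z=0\}\subset\P(1,1,2,3).$$

The facts we need can be read off from this equation. The surface avoids the
two singular points of $\P(1,1,2,3)$. The partial derivatives with respect
to $y,z,w$ are $x^5$, $3z^2+x^4$, and $2w$, and so $X$ is smooth away from
$q=[0,1,0,0]$. By adjunction, $-K_X$ is the ample line bundle $H=O_X(1)$,
with $H^2=1$. The curve $\{x=0\}$ in $X$ is irreducible, and its complement
is the affine plane. So $X$ has Picard number 1.

\begin{lemma}
\label{nodal}
There are two distinct non-free curves $F_1,F_2$ on $X$ with $H\cdot F_i=1$.
\end{lemma}

\begin{proof}
Let $\alpha$ be either root of $3\alpha^2=-1$, and let $F\in|H|$ be
the curve $\{y=2\alpha^3x\}$. It does not contain $q$, and
$-K_X\cdot F=H^2=1$. Its equation in $\P(1,2,3)$ is
$$w^2+(z-\alpha x^2)^2(z+2\alpha x^2)=0.$$
This is an irreducible nodal cubic in Weierstrass form, hence
a rational curve. It is non-free by \eqref{criterion}.
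The two choices of $\alpha$ give different values of $2\alpha^3$,
and therefore different curves.
\end{proof}

Lemma \ref{nodal} is all that we need about $X$ for Theorems \ref{canonical},
\ref{image}, and \ref{e8endo}. The following third curve will be used only for
the degree bound in Theorem \ref{e8degree}.

\begin{lemma}
\label{cusp}
There is a non-free curve $C$ on $X$ with $H\cdot C=2$.
\end{lemma}

\begin{proof}
We have the identity
$$(t^2-10s^2)^3-135s^4(t^2-10s^2)-s^5(216t+270s)=(t-s)^3(t+4s)^2(t-5s),$$
both sides being $t^6-30t^4s^2+165t^2s^4-216ts^5+80s^6$. Put $s=u^2+v^2$
and $t=5u^2+v^2$, so that the right side becomes $-256u^6v^2(9u^2+5v^2)^2$.
Choose $c\in\C$ with $c^4=-135$. Then the forms
$$x=cs,\quad y=-c^{-5}(216t+270s),\quad z=t^2-10s^2,\quad
w=16u^3v(9u^2+5v^2)$$
in $u,v$ satisfy the equation of $X$. Since $x$ and $z$ have no common zero
on $\P^1$, they define a morphism $\nu\colon\P^1\to X-q$,
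with $\nu^*H\cong O(2)$.

The function $y/x$ determines $u^2/v^2$, and $w/x^3$ changes sign under
$u\mapsto -u$. So $\nu$ is the normalization of its image $C$,
and $-K_X\cdot C=2$. Finally, set $v=1$. Near $u=0$, the functions $y/x$ and
$z/x^2$ are regular and even in $u$, while $w/x^3$ vanishes to order 3.
So $d\nu$ vanishes at $u=0$, and $C$ is non-free by \eqref{criterion}.
\end{proof}

\section{Conclusions for the $E_8$ del Pezzo surface}

\begin{theorem}
\label{e8endo}
The complex del Pezzo surface $X$ that has an $E_8$ singularity and no nonzero
vector fields admits no endomorphism of degree greater than 1,
and no surjective morphism from a proper toric variety.
\end{theorem}

\begin{proof}
Take $H=-K_X$ and $B=F_1+F_2$, with $F_1$ and $F_2$ as in Lemma \ref{nodal}.
Then $K_X\cdot H=-1$ and
$$(2K_X+B)\cdot H=-2+1+1=0.$$
Since $X$ has Picard number 1, Corollary \ref{endo} gives the first statement.
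Theorem \ref{toric} gives the second.
\end{proof}

We also recover Totaro's remaining conclusion about $X$, which is stated
in \cite[section 5]{Totaro} for smooth surfaces $S$.

\begin{theorem}
\label{e8degree}
For each normal projective surface $S$ with Picard number 1,
the morphisms $S\to X$ have bounded degree.
\end{theorem}

\begin{proof}
Take $B=F_1+F_2+C$, with $C$ as in Lemma \ref{cusp}. Then
$(2K_X+B)\cdot H=2$, and Theorem \ref{morphisms} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{canonical} and \ref{image}]
In either theorem, $Y$ is not isomorphic to $X$, by Theorem \ref{e8endo}.
The other surfaces are covered by the following two earlier results,
which are used in the same way in \cite{Totaro}.

By \cite[Theorem 1.2]{Joshi}, a canonical del Pezzo surface with Picard
number 1, other than $X$ (called $S'(E_8)$ there), has an endomorphism
of degree greater than 1 exactly when it is the quotient of a toric variety by
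a finite group that acts freely in codimension 1 and preserves the open torus.
Such a toric variety is finite over $Y$, and so it is a projective surface.
This proves Theorem \ref{canonical}.

By \cite[Theorem 1(3)]{Gurjar}, a normal Gorenstein projective surface
that receives a nonconstant morphism from $\P^2$, other than $X$ (called $V_8'$
there), is the quotient of $\P^2$ by a finite group of automorphisms.
This proves Theorem \ref{image}.
\end{proof}

\end{document}
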